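\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\Sup{S^{\uparrow}}
\def\Sdo{S^{\downarrow}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Extreme order statistics]{A short proof of the limit theorem for extreme order statistics of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitman and Tang showed that the lowest order statistics of a walk with exchangeable increments, measured from the minimum, converge in total variation to those of the two Feller chains.
We give a short proof which uses no theory of conditioned random walks: the two chains merge into one sequence with explicit marginals, and the Borel--Cantelli lemma applies to that sequence.
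The method also corrects the nondegeneracy hypothesis, and improves the rate of convergence for finite variance walks from $n^{-1/4}$ to the optimal $n^{-1/2}$.
\end{abstract}

\maketitle

\textit{Key words:} Coupling, exchangeable increments, Feller chains, fluctuation theory, order statistics, random walk.

\smallskip
\textit{AMS 2010 Mathematics Subject Classification:} 60G50, 60G09, 60G70.

\section{Introduction}

The order statistics of partial sums are a classical topic in fluctuation theory.
Let $S_0 = 0$ and $S_k = X_1 + \cdots + X_k$, where $X_1, X_2, \ldots$ is an exchangeable sequence of real random variables.
Write $M_{0,n} \le \cdots \le M_{n,n}$ for the values $S_0, \ldots, S_n$ in increasing order, and put
\begin{equation}
\underline{S}_n := M_{0,n}, \qquad W_{k,n} := M_{k,n} - \underline{S}_n, \quad 0 \le k \le n.
\end{equation}
For independent and identically distributed (i.i.d.) increments, the law of a single $M_{k,n}$ goes back to Pollaczek and Wendel, see \cite{Wendel60}.
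The joint behavior near the minimum was taken up much later.
Schehr and Majumdar \cite{SM12} computed limits of expected gaps, Vysotsky \cite{V15} found the limit law of the largest gap, and Pitman and Tang \cite{PT} obtained the joint limit of the $W_{k,n}$ with no moment assumption.

Their limit is built from the two \emph{Feller chains}.
Split the increments into two subsequences, placing $X_k$ in the first if $S_k > 0$ and in the second if $S_k \le 0$.
The partial sums of these subsequences, started at $0$, are denoted by $\Sup$ and $\Sdo$ respectively. One of the two chains may have finite length.
Let $0 = W_0 \le W_1 \le \cdots$ be the order statistics, counted with multiplicity, of
\begin{equation}
\label{eq:points}
\{ -\Sdo_j, \, j \ge 0 \} \cup \{ \Sup_j, \, j \ge 1 \}.
\end{equation}
That these order statistics exist will be part of the proof.
The total variation distance between two laws $P$ and $Q$ is $\sup_A |P(A) - Q(A)|$.
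Our purpose is to give a simple proof of \cite[Theorem 1.1]{PT}, in the following form.

\begin{theorem}
\label{thm:main}
Let $(S_k, \, k \ge 0)$ have exchangeable increments, and let $q := \PP(X_i = 0 \mbox{ for all } i)$.
\begin{itemize}
\item[(i)]
For every $K \ge 1$,
\begin{equation}
\label{eq:conv}
(W_{k,n}, \, 1 \le k \le K) \stackrel{TV}{\longrightarrow} (W_k, \, 1 \le k \le K) \quad \mbox{as } n \to \infty.
\end{equation}
\item[(ii)]
If $q = 0$, then for every $w > 0$, as $n \to \infty$,
\begin{equation}
\label{eq:conv2}
\left( \sum_{k=1}^n 1(W_{k,n} \le v), \, 0 \le v \le w \right) \stackrel{TV}{\longrightarrow} \left( \sum_{k=1}^\infty 1(W_k \le v), \, 0 \le v \le w \right).
\end{equation}
In general, the total variation distance between the two sides of \eqref{eq:conv2} tends to $q$.
\end{itemize}
\end{theorem}

The hypothesis in \cite{PT} is $\PP(X_1 = 0) < 1$, which for i.i.d.\ increments is the same as $q = 0$.
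Part (i) needs no such hypothesis.
In part (ii) with exchangeable increments, the hypothesis has to be read as $q = 0$.
For instance, if all the $X_i$ equal the same Bernoulli$(1/2)$ variable, then $\PP(X_1 = 0) < 1$, but the right side of \eqref{eq:conv2} is infinite with probability $1/2$ while the left side is finite.
Theorem \ref{thm:main} thus gives \eqref{eq:conv2} in every case where it is true.

The proof in \cite{PT} is a coupling argument which rests on two quoted results.
The first is the finite rearrangement lemma in Feller's book \cite[XII.8, Lemma 3]{Feller2}.
Its use with a growing time horizon is due to Bertoin \cite{Bertoin93}; see also \cite{IT}.
The second result, which carries all of the asymptotics, is that $\Sup$ and $-\Sdo$ tend to infinity \cite[Lemma 2.2(ii)]{PT}.
It is taken from the theory of conditioned random walks, where each chain is identified as a Doob $h$-transform of a killed walk and is decomposed along ladder epochs \cite{Bertoin93, BD94, Tanaka89}.

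We keep the coupling of \cite{PT} and dispense with that theory.
The point is to avoid studying either chain on its own time scale.
Each step of $S$ adds one value $Y_n$ to the collection \eqref{eq:points}, and this value has the simple law
\begin{equation}
\label{eq:key}
Y_n \stackrel{d}{=} S_n^+ - \underline{S}_n,
\end{equation}
where $x^{\pm} := \max(\pm x, 0)$.
So $Y_n$ is small with the same probability that both ends of an $n$-step walk are close to its minimum.
These probabilities are summable in $n$, because such a walk has a fixed chance of making a first passage in the next few steps.
Although \eqref{eq:key} is a quick consequence of the classical rearrangement, we do not know of an earlier use of it.
The rearrangement lemma is proved below along with \eqref{eq:key}, so the only results quoted in the proof of Theorem \ref{thm:main} are de Finetti's theorem and the first Borel--Cantelli lemma.

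Applying the same idea to the rank of $Y_n$ gives a second proof of part (i), which needs neither de Finetti's theorem nor transience, and which is quantitative.
For $n \ge K \ge 1$, let $\TV(K,n)$ be the total variation distance between the two sides of \eqref{eq:conv}.
Let $\sigma_k^{+}$ (resp.\ $\sigma_k^{-}$) be the $k^{th}$ index $j \ge 1$ with $S_j \ge 0$ (resp.\ $S_j \le 0$), or $\infty$ if there are fewer than $k$ such indices.

\begin{proposition}
\label{prop:rate}
Let $n \ge K \ge 1$.
\begin{itemize}
\item[(i)]
For any exchangeable increments,
\begin{equation}
\label{eq:bound}
\TV(K,n) \le \sum_{k=1}^K \Big[ \PP(n < \sigma_k^+ < \infty) + \PP(n < \sigma_k^- < \infty) \Big].
\end{equation}
\item[(ii)]
For i.i.d.\ increments with $\EE X_1^2 < \infty$, we have $\TV(K,n) \le C_K \, n^{-1/2}$, where $C_K$ depends only on $K$ and the law of $X_1$.
\item[(iii)]
For bounded i.i.d.\ increments with mean zero and positive variance, we have $\TV(K,n) \ge c \, n^{-1/2}$, where $c > 0$ depends only on the law of $X_1$.
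\end{itemize}
\end{proposition}

For continuous increments with finite variance, Pitman and Tang \cite[Proposition 1.6]{PT} gave the rate $n^{-1/4}$ by strong approximation and renewal theory, and asked whether it is optimal.
Proposition \ref{prop:rate} shows that the optimal exponent for this class is $1/2$.

\smallskip
{\bf Organization of the paper:}
Section \ref{sc2} merges the two Feller chains and establishes \eqref{eq:key}.
Theorem \ref{thm:main} is deduced in Section \ref{sc31}.
Section \ref{sc32}, which is not needed for the theorem, contains the proof of Proposition \ref{prop:rate}.

\section{Feller chains -- Two in One}
\label{sc2}

Let $N_n^+ := \#\{1 \le k \le n : S_k > 0\}$ and $N_n^- := n - N_n^+$.
Join the parts of the two chains created by time $n$ back to back, to form the path
\begin{equation}
V_n := \left( -\Sdo_{N_n^-}, \ldots, -\Sdo_1, \, 0, \, \Sup_1, \ldots, \Sup_{N_n^+} \right).
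\end{equation}
Let $\Delta_n \in \mathbb{R}^n$ be the vector of its successive differences, read from left to right.
Put $Y_0 := 0$, and for $n \ge 1$ let $Y_n$ be the entry added at time $n$.
By the definition of the chains,
\begin{equation}
\label{eq:growth}
\begin{array}{lll}
V_n = (V_{n-1}, Y_n), \quad & \Delta_n = (\Delta_{n-1}, X_n) \quad & \mbox{if } S_n > 0, \\[3pt]
V_n = (Y_n, V_{n-1}), \quad & \Delta_n = (X_n, \Delta_{n-1}) \quad & \mbox{if } S_n \le 0.
\end{array}
\end{equation}
Thus $Y_0, \ldots, Y_n$ are the entries of $V_n$, and the whole sequence $Y$ enumerates \eqref{eq:points}.
For example, the increments $2, -3, 4, -1$ give $V_4 = (3,0,2,6,5)$ and $(Y_0, \ldots, Y_4) = (0,2,3,6,5)$.

Part (ii) of the next lemma is the classical one.
Its proof is the rearrangement of \cite[XII.8]{Feller2}, credited there to A.~W.~Joseph, carried out one step at a time.
Part (i) rests on the relation $S_n = \Sup_{N_n^+} + \Sdo_{N_n^-}$, which serves in \cite[Section 2]{PT} to recover the walk from its chains.

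\begin{lemma}
\label{lem:ends}
Let $S$ have exchangeable increments. For every $n \ge 0$:
\begin{itemize}
\item[(i)] $Y_n$ is the larger of the first and last entries of $V_n$;
\item[(ii)] $V_n \stackrel{d}{=} (S_k - \underline{S}_n, \, 0 \le k \le n)$.
\end{itemize}
Consequently \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
(i) Since $\Delta_n$ is a permutation of $(X_1, \ldots, X_n)$, the last entry of $V_n$ minus the first equals $S_n$.
So \eqref{eq:growth} always places $Y_n$ at the higher end.

(ii) By (i), a new entry is never below the old entry at the opposite end, so every $V_n$ has minimum $0$.
A path with minimum $0$ is determined by its differences.
It therefore suffices to show that $\Delta_n \stackrel{d}{=} (X_1, \ldots, X_n)$.

Define $T_j$ on real sequences as follows: on the set $A_j := \{x : x_1 + \cdots + x_j \le 0\}$ it moves $x_j$ to the front, and off $A_j$ it is the identity.
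Both $A_j$ and the law of $X = (X_1, X_2, \ldots)$ are invariant under permutations of the first $j$ coordinates, so $T_j$ preserves the law of $X$.
The maps $T_1, \ldots, T_{j-1}$ do not change the sum of the first $j$ coordinates.
Hence \eqref{eq:growth} gives, by induction,
\begin{equation*}
(\Delta_n, X_{n+1}, X_{n+2}, \ldots) = T_n \cdots T_1 X \stackrel{d}{=} X.
\end{equation*}
This proves (ii). Taking the larger end entry on each side of (ii) gives \eqref{eq:key}.
\end{proof}

\section{Order statistics of walks with exchangeable increments}
\label{sc3}

Let $0 = \widetilde{W}_{0,n} \le \cdots \le \widetilde{W}_{n,n}$ be the values $Y_0, \ldots, Y_n$ in increasing order.
Sorting both sides of Lemma \ref{lem:ends}(ii) gives the coupling used in \cite{PT}:
\begin{equation}
\label{eq:coupling}
(\widetilde{W}_{k,n}, \, 0 \le k \le n) \stackrel{d}{=} (W_{k,n}, \, 0 \le k \le n).
\end{equation}
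Recall that the total variation distance between the laws of two random elements is at most the probability that they differ.

\subsection{Proof of Theorem \ref{thm:main}}
\label{sc31}

The following first moment estimate takes the place of the theory of conditioned walks.

\begin{lemma}
\label{lem:escape}
Almost surely, either $Y_n \to \infty$ or $X_i = 0$ for all $i$.
\end{lemma}

\begin{proof}
By de Finetti's theorem \cite[Theorem 11.10]{Kallenberg}, the law of $X$ is a mixture of laws of i.i.d.\ sequences, so we may assume that the increments are i.i.d.
If $X_1 \ge 0$ almost surely, then $Y_n = S_n$ and the claim is clear.

Otherwise, fix $w > 0$ and choose $m$ with $p := \PP(S_m < -2w) > 0$.
Let $\tau := \inf\{k : S_k < -w\}$, which may be infinite.
If $S_n^+ - \underline{S}_n \le w$, then $\tau > n$ and $S_n \le w$.
So by \eqref{eq:key} and independence,
\begin{equation}
p \, \PP(Y_n \le w) \le \PP(\tau > n, \, S_n \le w, \, S_{n+m} - S_n < -2w) \le \PP(n < \tau \le n+m).
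\end{equation}
At most $m$ values of $n$ satisfy $n < \tau \le n+m$, whence $\sum_n \PP(Y_n \le w) \le m/p$.
The Borel--Cantelli lemma, applied for $w = 1, 2, \ldots$, gives $Y_n \to \infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:coupling}, we may replace $W_{k,n}$ by $\widetilde{W}_{k,n}$ in \eqref{eq:conv} and \eqref{eq:conv2}.
Lemma \ref{lem:escape} leaves two cases.

With probability $1 - q$ we have $Y_n \to \infty$.
Then the sequence $Y$ can be sorted, which defines the $W_k$.
Once $n$ has passed the last index $j$ with $Y_j \le \max(w, W_K)$, the two sides of \eqref{eq:conv} are equal, and so are the two sides of \eqref{eq:conv2}.

With probability $q$ all the $X_i$, and hence all the $Y_j$ and $W_k$, are zero.
Then the two sides of \eqref{eq:conv} are equal for all $n \ge K$.

It follows that the distance in \eqref{eq:conv} tends to $0$, and that the distance in \eqref{eq:conv2} has upper limit at most $q$.
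The latter distance is also at least $q$, since the left side of \eqref{eq:conv2} is finite and the right side is infinite with probability $q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}
\label{sc32}

(i) For $j \ge 1$, let $R_j := \#\{0 \le i < j : Y_i \le Y_j\}$, so that $R_j \ge 1$.
If $R_j > K$, then adding $Y_j$ does not change the $K+1$ smallest values among $Y_0, \ldots, Y_{j-1}$.
If this holds for all $j > n$, then $\widetilde{W}_{k,n} = W_k$ for all $k \le K$.
Hence
\begin{equation}
\label{eq:rank}
\TV(K,n) \le \sum_{k=1}^K \sum_{j > n} \PP(R_j = k).
\end{equation}
By Lemma \ref{lem:ends}(i), $R_j + 1$ is the number of entries of $V_j$ which do not exceed its higher end.
So by Lemma \ref{lem:ends}(ii),
\begin{equation*}
R_j \stackrel{d}{=} \#\{0 \le i \le j : S_i \le S_j^+\} - 1 =
\begin{cases}
\#\{1 \le i \le j : S_i \le 0\} & \mbox{if } S_j \le 0, \\
\#\{1 \le i \le j : S_j - S_{j-i} \ge 0\} & \mbox{if } S_j > 0.
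\end{cases}
\end{equation*}
Suppose that the count on the right equals $k$.
In the first case $\sigma_k^- = j$.
In the second case $\sigma_k^+ = j$ for the reversed walk $(S_j - S_{j-i}, \, 0 \le i \le j)$, which has the law of $(S_i, \, 0 \le i \le j)$ by exchangeability.
Therefore
\begin{equation*}
\PP(R_j = k) \le \PP(\sigma_k^- = j) + \PP(\sigma_k^+ = j),
\end{equation*}
and \eqref{eq:rank} yields \eqref{eq:bound}.
The events in \eqref{eq:bound} decrease to the empty set as $n \to \infty$, so this is also a second proof of Theorem \ref{thm:main}(i).

\smallskip
(ii) The case $X_1 = 0$ almost surely is trivial, so we exclude it. Let $\mu := \EE X_1$.

For $\mu = 0$ we use the classical tail estimate $\PP(\sigma_1^{\pm} > n) = O(n^{-1/2})$ for the first ladder epochs of a centered walk with finite positive variance \cite[XII.7 and XVIII.5]{Feller2}.
The time $\sigma_k^+$ (resp.\ $\sigma_k^-$) is at most the $k^{th}$ weak ascending (resp.\ descending) ladder epoch, which is a sum of $k$ independent copies of $\sigma_1^+$ (resp.\ $\sigma_1^-$).
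Thus
\begin{equation*}
\PP(\sigma_k^{\pm} > n) \le k \, \PP(\sigma_1^{\pm} > n/k) = O(n^{-1/2}),
\end{equation*}
and \eqref{eq:bound} gives the claim.

For $\mu \ne 0$, none of the events in \eqref{eq:bound} occurs if $\mu S_j > 0$ for all $j \ge n - K + 1$.
By Doob's maximal inequality for the reversed martingale $S_j / j$, each of these events therefore has probability at most
\begin{equation*}
\PP\left( \sup_{j \ge n-K+1} \left| \frac{S_j}{j} - \mu \right| \ge |\mu| \right) \le \frac{\Var X_1}{\mu^2 (n-K+1)} = O(n^{-1}).
\end{equation*}

\smallskip
(iii) We use two classical formulas for integrable i.i.d.\ increments:
\begin{equation*}
\EE M_{1,n} = \EE X_1^+ + \EE \underline{S}_{n-1} \qquad \mbox{and} \qquad \EE \underline{S}_n = - \sum_{k=1}^n \frac{\EE S_k^-}{k}.
\end{equation*}
The first comes from the Pollaczek--Wendel identity \cite{Wendel60}, and the second from Spitzer's identity \cite{Spitzer56}.
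As noted in \cite[Section 3.2]{PT}, they give $\EE W_{1,n} = \EE X_1^+ + \EE S_n^- / n$.
Since $S_n / \sqrt{n}$ is bounded in $L^2$, the central limit theorem gives $\EE S_n^- / n \sim \sqrt{\Var X_1 / (2 \pi n)}$.

Now let $|X_1| \le b$.
A neighbor of the minimum lies within $b$ of it, so $0 \le W_{1,n} \le b$.
By \eqref{eq:conv}, we get $0 \le W_1 \le b$ and $\EE W_1 = \lim_n \EE W_{1,n} = \EE X_1^+$.
Hence
\begin{equation*}
b \, \TV(K,n) \ge \EE W_{1,n} - \EE W_1 = \frac{\EE S_n^-}{n}.
\end{equation*}
The right side is positive for every $n$ and of exact order $n^{-1/2}$, which completes the proof. \qed

\end{document}
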